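\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\e}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\1}{\mathbf{1}}
\renewcommand{\Re}{\operatorname{Re}}

\theoremstyle{definition}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\title{A short proof of the existence of densities\\ for multi-type CBI processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

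\begin{quote}\textbf{Abstract:}
Let $X$ be a continuous-state branching process with immigration (CBI process) on $\R_+^d$.
Friesen, Jin and R\"udiger proved that, if the noise is smoothing of order larger than $4/3$,
then $X(t)$ has a density in the interior of $\R_+^d$ which lies in a weighted anisotropic Besov space.
We give a short proof of this theorem from the branching property and one scalar differential inequality.
No stochastic calculus and no approximating process are needed.
The same proof lowers $4/3$ to $1$, uses only first moments, and covers their two further theorems on pure-jump processes.
\end{quote}

\section{Introduction}

A multi-type CBI process models a population of $d$ types whose members reproduce independently and which receives immigrants.
It is a Markov process on
\[
 \R_+^d=\{x\in\R^d \ | \ x_1,\dots,x_d\ge 0\},
\]
and it belongs to the class of affine processes studied in \cite{DFS03}.
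Its dynamics are specified by a tuple $(c,\beta,B,\nu,\mu)$, called admissible if
\begin{enumerate}
 \item[(i)] $c,\beta\in\R_+^d$, and $B=(b_{jk})$ is a real $d\times d$ matrix with $b_{jk}\ge0$ for $j\ne k$;
 \item[(ii)] $\nu$ is a Borel measure on $\R_+^d$ without mass at $0$, and $\int(1\wedge|z|)\nu(dz)<\infty$;
 \item[(iii)] $\mu=(\mu_1,\dots,\mu_d)$ consists of Borel measures on $\R_+^d$ without mass at $0$, and
 \begin{equation}\label{ADM}
  \int\Big(|z|\wedge|z|^2+\sum_{j\ne k}(1\wedge z_j)\Big)\mu_k(dz)<\infty,\qquad k=1,\dots,d.
 \end{equation}
\end{enumerate}
By \cite[Theorem 2.7]{DFS03} and \cite[Section 2]{BLP15}, each admissible tuple determines a conservative Feller
transition kernel $P_t(x,dy)$ whose generator acts on $f\in C_c^2(\R_+^d)$ as
\begin{align*}
 (Lf)(x)&=\sum_{k=1}^d c_kx_k\partial_k^2f(x)+(\beta+Bx)\cdot\nabla f(x)+\int\big(f(x+z)-f(x)\big)\nu(dz)\\
 &\quad+\sum_{k=1}^d x_k\int\big(f(x+z)-f(x)-(1\wedge z_k)\partial_kf(x)\big)\mu_k(dz).
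\end{align*}
A Markov process $X$ with this kernel is a multi-type CBI process with parameters $(c,\beta,B,\nu,\mu)$.

This work concerns the absolute continuity of the law of $X(t)$. Two methods have been used for this problem.
The first studies the transform of $P_t$ through the generalized Riccati equations.
It was applied in dimension one in \cite{CLP18} and \cite[Section 3]{FJ20}, and in any dimension in \cite{FMS13,FJKR23},
where $c_1,\dots,c_d>0$ and a strong enough inward drift are required.
Without some condition at the boundary, Fourier inversion must fail, because $X(t)$ can have an atom at $0$.
The second method goes back to \cite{FP10,DR14,DF13}, see also \cite{R18}.
It compares $X$, over a short time interval, with a L\'evy process obtained by freezing the coefficients.
Friesen, Jin and R\"udiger \cite{FJR18} used it to treat multi-type CBI processes with degenerate or absent diffusion.
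Their proof represents $X$ by a stochastic equation, bounds the error of a one-step Euler scheme
by moment inequalities for stochastic integrals, and ends with a discrete integration by parts.
The same route is taken for anisotropic stable models in \cite{FJ20}, where an extension of the Fourier method
to that setting is described as difficult.

We show that the Riccati equations give a much shorter proof of the density theorems of \cite{FJR18}.
By the branching property, the weighted law of $X(t)$ contains, up to an error $O(\e^{1/4})$, a single convolution factor $Q_\e$:
the law at time $\e$ of the process started from mass $\sqrt\e$ of each relevant type.
The characteristic function of $Q_\e$ need not tend to zero, but it is exponentially small in $\e^{-1/2}$ at all high frequencies.
This suffices if a separate $\e$ is chosen for each dyadic range of frequencies.

Several ideas are borrowed. Conditioning at time $t-\e$ and then tuning $\e$ is due to \cite{FP10},
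and the weight is handled as in \cite{DF13,FJR18}.
Balancing a small error against a regular approximation is also the principle of \cite{BC17}.
The short time scale in Section 4.3, and the reduction of the Riccati system to a scalar inequality,
have their origin in \cite{FMS13,FJ20,FJKR23}.
The points we have not seen before are inequality \eqref{KEY}, which retains the smoothing effect of general jumps,
and its use together with the factor $Q_\e$.
Our argument depends on the affine structure, so it does not recover the criterion for general stochastic equations in \cite[Section 4]{FJR18}.

\section{Statement of the results}

\subsection{The anisotropic Besov space}

Let $e_1,\dots,e_d$ be the standard basis of $\R^d$, let $\|\cdot\|_p$ be the norm of $L^p(\R^d)$, and put $\Delta_hf=f(\cdot+h)-f$.
To numbers $\alpha_1,\dots,\alpha_d\in(0,2]$ we attach the anisotropy $a=(a_1,\dots,a_d)$ given by
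\[
 a_k=\frac{\overline\alpha}{\alpha_k},\qquad \frac1{\overline\alpha}=\frac1d\sum_{k=1}^d\frac1{\alpha_k}.
\]
For $0<\lambda<\min_ka_k$, a function $f$ belongs to $B^{\lambda,a}_{1,\infty}(\R^d)$ if
\[
 \|f\|_1+\sum_{k=1}^d\ \sup_{0<|h|\le1}|h|^{-\lambda/a_k}\|\Delta_{he_k}f\|_1<\infty .
\]

\subsection{Smoothing property of the noise}

For $x\in\R_+^d$ and $t>0$, let $g_t^x$ be the law with characteristic function $e^{-t\Psi_x}$, where
\[
 \Psi_x(\xi)=\sum_{j=1}^d2c_jx_j\xi_j^2+\int(1-e^{\ii\xi\cdot z})\nu(dz)
 +\sum_{j=1}^dx_j\int_{|z|\le1}(1+\ii\xi\cdot z-e^{\ii\xi\cdot z})\mu_j(dz).
\]
For $I\subset\{1,\dots,d\}$ and $x\in\R_+^d$ put
\[
 \rho_I(x)=\min_{j\in I}x_j^{1/\alpha_j},\qquad \Gamma(I)=\{x\in\R_+^d\ | \ x_j>0\text{ for all }j\in I\}.
\]
A minimum over the empty set is understood to be $1$, and $\rho_I=0$ outside $\R_+^d$.
The hypothesis of \cite{FJR18}, for a set $I$ and exponents $\alpha_1,\dots,\alpha_d\in(0,2]$, reads as follows.
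\begin{enumerate}
 \item[(A)] There are $C,t_0>0$ such that, whenever $x\in\Gamma(I)$ and $0<t<t_0$, the law $g_t^x$ has a density, again written $g_t^x$, and
 \[
  \|\Delta_{he_k}g_t^x\|_1\le\frac{C|h|}{\rho_I(x)}\,t^{-1/\alpha_k},\qquad |h|\le1,\quad k=1,\dots,d.
 \]
\end{enumerate}

\subsection{Existence of densities}

We state one general result and then specialize it.

\begin{Theorem}\label{MAIN}
Let $(c,\beta,B,\nu,\mu)$ be admissible and let $X$ be a corresponding CBI process. Assume the following.
\begin{enumerate}
 \item[(a)] Condition (A) holds for some $I\subset\{1,\dots,d\}$ and $\alpha_1,\dots,\alpha_d\in(0,2]$.
 \item[(b)] $\int_{|z|>1}|z|\,\nu(dz)<\infty$ and $\E[|X(0)|]<\infty$.
 \item[(c)] For each $k$ there is $\gamma_k\in[1,2]$, equal to $2$ if $c_k>0$, such that
 \[
  \int_{|z|\le1}z_k^{\gamma_k}\mu_k(dz)<\infty\qquad\text{and}\qquad\alpha_k>\gamma_k-1.
 \]
\end{enumerate}
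Then, for every $t>0$, the law of $X(t)$ restricted to $\Gamma(I)$ has a density $g_t$.
If also $\alpha_j\ge1$ for all $j\in I$, then $\rho_Ig_t\in B^{\lambda,a}_{1,\infty}(\R^d)$ for $0<\lambda\le\frac\eta4\min_ka_k$, where
\begin{equation}\label{ETA}
 \eta=\tfrac12\min_k(\alpha_k+1-\gamma_k)\in(0,1].
\end{equation}
\end{Theorem}

By \eqref{ADM}, the integral in (c) is always finite for $\gamma_k=2$. This choice gives the next statement.

\begin{Corollary}\label{COR}
Assume (b), and let (A) hold for $I=\{1,\dots,d\}$ and $\alpha_1,\dots,\alpha_d>1$.
Then, for every $t>0$, $X(t)$ has a density $g_t$ on $(0,\infty)^d$, and $\rho_Ig_t\in B^{\lambda,a}_{1,\infty}(\R^d)$ for all small $\lambda>0$.
\end{Corollary}

The main theorem of Friesen, Jin and R\"udiger \cite[Theorem 2]{FJR18} is this conclusion under stronger hypotheses:
$\alpha_1,\dots,\alpha_d>4/3$, and moments of some order $1+\tau>1$ for $X(0)$ and for the big jumps of $\nu,\mu_1,\dots,\mu_d$.

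\begin{Remark}
Theorem \ref{MAIN} also contains \cite[Theorems 3 and 6]{FJR18}, which treat $c=0$ and general $I$.
Their hypotheses imply (a), (b), the integrability in (c) for some $\gamma_k\in(1,2]$, and $\alpha_j\ge1$ for $j\in I$.
They further require $\alpha_k>\gamma_k\gamma^*/(1+\gamma^*)$ with $\gamma^*=\max_j\gamma_j$.
This implies the inequality in (c), since $\gamma_k\gamma^*/(1+\gamma^*)\ge\gamma_k^2/(1+\gamma_k)>\gamma_k-1$.
\end{Remark}

\section{Main ingredients in the proof}

From now on the hypotheses of Theorem \ref{MAIN} are in force. The letter $C$ denotes constants that may change from line to line.
We write $\widehat m(\xi)=\int e^{\ii\xi\cdot y}m(dy)$, and likewise for functions.

\subsection{A dyadic criterion for a density}

Fix a Schwartz function $\chi$ with $\widehat\chi(\xi)=1$ for $|\xi|\le1$ and $\widehat\chi(\xi)=0$ for $|\xi|\ge2$.
For $N\in\{1,2,4,\dots\}$ put
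\[
 \chi_N(y)=N^d\chi(Ny),\qquad K_N=\chi_{2N}-\chi_N .
\]
Then $K_N(y)=N^dK_1(Ny)$, and $\widehat K_N$ is supported in $\{N\le|\xi|\le4N\}$.
The next lemma is the easy half of the classical Littlewood--Paley description of Besov spaces, see \cite{T83}.

\begin{Lemma}\label{DYADIC}
Let $m$ be a finite measure on $\R^d$ and $\theta\in(0,1)$. If $\|K_N*m\|_1\le CN^{-\theta}$ for all $N\in\{1,2,4,\dots\}$,
then $m$ has a density $f$, and $\|\Delta_hf\|_1\le C|h|^\theta$ for $|h|\le1$.
\end{Lemma}

\begin{proof}
The series $f=\chi*m+\sum_NK_N*m$ converges in $L^1$. Its partial sums are $\chi_{2N}*m$, so $\widehat f=\widehat m$.
Since $K_N=\chi_{4N}*K_N$ and $\|\Delta_h\chi_{4N}\|_1\le C(1\wedge N|h|)$, we get
$\|\Delta_hf\|_1\le C|h|+C\sum_N(1\wedge N|h|)N^{-\theta}\le C|h|^\theta$.
\end{proof}

\subsection{Multi-type CBI processes as affine processes}

The only fact about CBI processes that we quote is the affine transform formula \cite[Theorem 2.7]{DFS03}.
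On $\U=\{u\in\C^d\ | \ \Re u_1,\dots,\Re u_d\le0\}$ define
\begin{align*}
 F(u)&=\beta\cdot u+\int(e^{u\cdot z}-1)\nu(dz),\\
 R_k(u)&=c_ku_k^2+\sum_{j=1}^db_{jk}u_j+\int\big(e^{u\cdot z}-1-u_k(1\wedge z_k)\big)\mu_k(dz).
\end{align*}
Then, for $u\in\U$, $s\ge0$ and $x\in\R_+^d$,
\begin{equation}\label{AFFINE}
 \int e^{u\cdot y}P_s(x,dy)=e^{\phi(s,u)+x\cdot\psi(s,u)},
\end{equation}
where $\psi(\cdot,u)$ is the $\U$-valued solution of $\partial_s\psi=R(\psi)$, $\psi(0,u)=u$, and $\phi(s,u)=\int_0^sF(\psi(r,u))dr$.
Note that $\Re F\le0$ on $\U$, so $\Re\phi\le0$.

Let $P^0_s$ be the kernel for the parameters $(c,0,B,0,\mu)$. It has the same $\psi$, and its $\phi$ vanishes.
Hence \eqref{AFFINE} gives the branching property
\begin{equation}\label{BRANCH}
 P_s(x+x',\cdot)=P_s(x,\cdot)*P_s^0(x',\cdot),\qquad x,x'\in\R_+^d .
\end{equation}

\subsection{Structure of the work}

Section 4 derives from \eqref{AFFINE} a bound on the increments of $X$ and a bound on its characteristic function at small times.
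In Section 5 these are combined with \eqref{BRANCH} and Lemma \ref{DYADIC} to prove Theorem \ref{MAIN}.
Two examples are given in Section 6.

\section{Estimates for small times}

\subsection{Growth of the Riccati flow}

We start with a standard Gronwall estimate, compare \cite[Proposition 6.1]{DFS03}.

\begin{Lemma}\label{GROWTH}
For $u\in\U$, $s\in[0,1]$ and all $k$,
\[
 |R_k(u)|\le C(|u|+|u|^{\gamma_k}),\qquad |\phi(s,u)|+|\psi_k(s,u)-u_k|\le Cs(|u|+|u|^{\gamma_k}).
\]
\end{Lemma}

\begin{proof}
For $\Re\zeta\le0$ let
\[
 h_k(\zeta)=c_k\zeta+\int\!\!\int_0^{z_k}(e^{\zeta r}-1)\,dr\,\mu_k(dz).
\]
Clearly $\Re h_k\le0$. The integrand has modulus at most $2(|\zeta|r)^{\gamma_k-1}$, which we use for $|z|\le1$,
and at most $2$, which we use for $|z|>1$. Thus $|h_k(\zeta)|\le C(1+|\zeta|^{\gamma_k-1})$ by (c) and \eqref{ADM}. Moreover,
\[
 R_k(u)-u_kh_k(u_k)=\sum_{j=1}^db_{jk}u_j+\int\big(e^{u\cdot z}-e^{u_kz_k}+u_k(z_k-1)^+\big)\mu_k(dz).
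\]
By \eqref{ADM} this has modulus at most $C|u|$, because $|e^{u\cdot z}-e^{u_kz_k}|\le|u|\sum_{j\ne k}z_j$.
We obtain the first bound, and also $\Re(\overline{u}_kR_k(u))\le C|u|^2$.
Therefore $\partial_s|\psi|^2\le C|\psi|^2$, and $|\psi(s,u)|\le C|u|$ for $s\le1$.
Since $|F(u)|\le C|u|$ by (b), the second bound follows by integrating $F(\psi)$ and $R_k(\psi)$ over $[0,s]$.
\end{proof}

\subsection{H\"older regularity in time}

\begin{Lemma}\label{TIME}
For $x\in\R_+^d$ and $s\in(0,1]$ we have $\int|y-x|P_s(x,dy)\le C\sqrt s\,(1+|x|)$.
\end{Lemma}

\begin{proof}
Fix $k$ and let $Z$ be distributed as $y_k-x_k$ under $P_s(x,dy)$. Formula \eqref{AFFINE} and Lemma \ref{GROWTH} with $u=-pe_k$ give
\[
 \big|\log\E[e^{-pZ}]\big|\le Cs(1+|x|)(p+p^2),\qquad p>0.
\]
Use $1-\E[e^{-pZ}]\le-\log\E[e^{-pZ}]$, divide by $p$ and let $p\downarrow0$. By monotone convergence, $\E[Z]\le Cs(1+|x|)$.
Now take $1/p=\sqrt s\,(1+|x|)$. Then $\E[e^{-pZ}]\le C$, and the claim follows from $|Z|\le Z+2p^{-1}e^{-pZ}$.
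\end{proof}

By the Markov property and (b), it follows that, for each $t>0$,
\begin{equation}\label{MOMENTS}
 \sup_{r\le t}\E[|X(r)|]<\infty,\qquad \E[|X(t)-X(t-\e)|]\le C\sqrt\e,\quad 0<\e\le1\wedge t,
\end{equation}
where $C$ may depend on $t$ and $\E[|X(0)|]$.

\subsection{Main estimate}

Put $e_I=\sum_{j\in I}e_j$ and $H=F+\sum_{j\in I}R_j$. For $\xi\in\R^d$ let
\[
 q(\xi)=-\Re H(\ii\xi)=\sum_{j\in I}c_j\xi_j^2+\int\big(1-\cos(\xi\cdot z)\big)\Big(\nu+\sum_{j\in I}\mu_j\Big)(dz)\ \ge0.
\]
Condition (A) enters the proof only through the following consequence: there is $\kappa_0>0$ such that, for each $k$,
\begin{equation}\label{SYMBOL}
 q(\xi)\ge\kappa_0|\xi_k|^{\alpha_k}\qquad\text{whenever }|\xi_k|\text{ is large enough.}
\end{equation}
Indeed, $\rho_I(e_I)=1$ and $\Re\Psi_{e_I}\le2q$. Taking the Fourier transform of $\Delta_{he_k}g_t^{e_I}$, dividing by $|h|$
and letting $h\to0$, we obtain from (A) that $|\xi_k|e^{-2tq(\xi)}\le Ct^{-1/\alpha_k}$ for $t<t_0$.
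The choice $t=(Ce^2/|\xi_k|)^{\alpha_k}$ gives $q(\xi)\ge1/t$, which is \eqref{SYMBOL}.

\begin{Proposition}\label{DECAY}
Let $Q_\e=P_\e(\sqrt\e\,e_I,\cdot)$ and let $\eta$ be as in \eqref{ETA}. There are $\kappa>0$ and $\e_0\in(0,1]$ such that
\[
 |\widehat Q_\e(\xi)|\le e^{1-\kappa/\sqrt\e},\qquad 0<\e\le\e_0,\quad|\xi|\ge\e^{-1/\eta}.
\]
\end{Proposition}

\begin{proof}
Write $\psi(s,\ii\xi)=-v(s)+\ii w(s)$ with $v(s)\in\R_+^d$ and $w(s)\in\R^d$, and set
\[
 V(s)=1-\Re\phi(s,\ii\xi)+\sum_{j\in I}v_j(s)\ \ge1 .
\]
By \eqref{AFFINE} and $\Re\phi\le0$ we have $|\widehat Q_\e(\xi)|\le e^{-\sqrt\e(V(\e)-1)}$. So it suffices to prove $1/V(\e)\le C\e$.

\emph{Step 1: a differential inequality.} For real $y$ and $\vartheta$, the inequality $e^{-y}\cos\vartheta\le\frac12(e^{-2y}+\cos^2\vartheta)$ can be written as
\[
 e^{-y}\cos\vartheta-1\le\tfrac12(e^{-2y}-1)-\tfrac14(1-\cos2\vartheta).
\]
Apply it in the jump terms of $H$, with $y=v\cdot z$ and $\vartheta=w\cdot z$. This gives
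\begin{equation}\label{KEY}
 \Re H(-v+\ii w)\le\tfrac12H(-2v)-\tfrac14q(2w),
\end{equation}
because the terms linear in $u$ contribute equally to both sides, and the quadratic terms satisfy $c_j(v_j^2-w_j^2)\le c_j(2v_j^2-w_j^2)$.
Next, $F(-2v)\le0$, and $R_j(-2v)\le R_j(-2v_je_j)$ since $b_{lj}\ge0$ for $l\ne j$ and $\mu_j$ lives on $\R_+^d$.
Lemma \ref{GROWTH} therefore yields $H(-2v)\le C\sum_{j\in I}(v_j+v_j^2)\le CV^2$. As $V'=-\Re H(\psi)$, we arrive at
\begin{equation}\label{ODE}
 V'\ge\tfrac14q(2w)-C_0V^2,
\end{equation}
with $C_0>0$ independent of $\xi$.

\emph{Step 2: integration.} Let $D(s)=1/V(s)-C_0s$. By \eqref{ODE}, $D'\le-q(2w)/(4V^2)\le0$.
If $D(\e)>0$, then $0<D\le1/V$ on $[0,\e]$, and so $(1/D)'\ge q(2w)/4$ there. Whatever the sign of $D(\e)$, we conclude that
\begin{equation}\label{INTEGRATED}
 \frac1{V(\e)}\le C_0\e+4\Big(\int_0^\e q(2w(s))\,ds\Big)^{-1}.
\end{equation}

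\emph{Step 3: the frequency stays large.} Choose $k$ with $|\xi_k|\ge|\xi|/\sqrt d$.
For $0\le s\le\e|\xi|^{1-\gamma_k}$, which is at most $\e$, Lemma \ref{GROWTH} gives $|w_k(s)-\xi_k|\le C\e|\xi|$.
If $\e_0$ is small, then $|2w_k(s)|\ge|\xi|/\sqrt d$ for these $s$, and $|\xi|$ is large enough for \eqref{SYMBOL} to apply. Hence
\[
 \int_0^\e q(2w(s))\,ds\ge\frac{\kappa_0}d\,\e|\xi|^{\alpha_k+1-\gamma_k}\ge\frac{\kappa_0}d\,\e|\xi|^{2\eta}\ge\frac{\kappa_0}{d\,\e}.
\]
Inserting this into \eqref{INTEGRATED} gives $1/V(\e)\le C\e$.
\end{proof}

\section{Proof of Theorem \ref{MAIN}}

Fix $t>0$. Constants may now depend on $t$ and $\E[|X(0)|]$. On $\R_+^d$ define
\[
 \rho(x)=\min_{j\in I}x_j^{1\wedge(1/\alpha_j)} .
\]
This weight is positive exactly on $\Gamma(I)$, and it equals $\rho_I$ when $\alpha_j\ge1$ for all $j\in I$.
Its exponents lie in $[\frac12,1]$, so
\begin{equation}\label{WEIGHT}
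 \rho(x)\le1+|x|,\qquad|\rho(x)-\rho(y)|\le|x-y|^{1/2}+|x-y| .
\end{equation}
Consider the finite measure $m(A)=\E[\rho(X(t))\1_A(X(t))]$. We claim that
\begin{equation}\label{CLAIM}
 \|K_N*m\|_1\le CN^{-\eta/4},\qquad N\in\{1,2,4,\dots\}.
\end{equation}
Since $\|K_N*m\|_1\le\|K_1\|_1\,m(\R^d)$, we may assume that $N$ is so large that $\e:=N^{-\eta}\le\e_0\wedge t$.

Let $Y=X(t-\e)$, let $G$ be the event that $Y_j\ge\sqrt\e$ for all $j\in I$, and put
\[
 \widetilde m(A)=\E\big[\1_G\,\rho(Y)\1_A(X(t))\big].
\]
Outside $G$ we have $\rho(Y)\le\e^{1/4}$. By \eqref{WEIGHT}, \eqref{MOMENTS} and Jensen's inequality, the total variation of $m-\widetilde m$ is thus at most
\[
 \E\big[|\rho(X(t))-\rho(Y)|\big]+\e^{1/4}\le C\e^{1/4}.
\]
On $G$ the vector $Y-\sqrt\e\,e_I$ lies in $\R_+^d$. The Markov property and \eqref{BRANCH} give
\[
 \widetilde m=Q_\e*m',\qquad m'=\E\big[\1_G\,\rho(Y)P^0_\e(Y-\sqrt\e\,e_I,\cdot)\big],
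\]
and $m'$ has mass at most $\E[\rho(Y)]\le C$. Consequently,
\begin{equation}\label{SPLIT}
 \|K_N*m\|_1\le C\e^{1/4}+C\|K_N*Q_\e\|_1 .
\end{equation}
On the support of $\widehat K_N$ we have $|\xi|\ge N=\e^{-1/\eta}$. Fourier inversion and Proposition \ref{DECAY} show that
$\|K_N*Q_\e\|_\infty\le CN^d\exp(-\kappa N^{\eta/2})$. By Lemma \ref{TIME},
\[
 \int|y|\,|K_N*Q_\e(y)|\,dy\le\int|y|\,|K_N(y)|\,dy+\|K_1\|_1\int|y|\,Q_\e(dy)\le C.
\]
Using the first bound on $\{|y|\le N\}$ and the second on $\{|y|>N\}$, we find
\[
 \|K_N*Q_\e\|_1\le CN^{2d}\exp(-\kappa N^{\eta/2})+CN^{-1}\le CN^{-1}.
\]
Together with \eqref{SPLIT}, this proves \eqref{CLAIM}.

By Lemma \ref{DYADIC}, $m$ has a density $f_t$ with $\|\Delta_hf_t\|_1\le C|h|^{\eta/4}$ for $|h|\le1$.
Hence $f_t\in B^{\lambda,a}_{1,\infty}(\R^d)$ for $0<\lambda\le\frac\eta4\min_ka_k$.
Finally, $f_t$ vanishes almost everywhere outside $\Gamma(I)$, and $g_t=f_t/\rho$ is a density of $X(t)$ on $\Gamma(I)$. \qed

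\section{Two examples}

In both examples we assume $\E[|X(0)|]<\infty$, and condition (A) is supplied by \cite[Section 6]{FJR18}.
The first shows what is gained by lowering $4/3$ to $1$.

\begin{Example}
Let $\int_{|z|>1}|z|\nu(dz)<\infty$. Suppose that, for each $k$, either $c_k>0$, in which case we put $\alpha_k=2$,
or $\mu_k$ dominates the measure $z_k^{-1-\alpha_k}dz_k$ on the positive $k$-th axis for some $\alpha_k\in(1,2)$.
Then (A) holds with $I=\{1,\dots,d\}$. Corollary \ref{COR} applies with no further restriction on the exponents or on the other jumps.
\end{Example}

The second example shows that the threshold $\gamma_k-1$ in Theorem \ref{MAIN} cannot be lowered when $I$ is arbitrary.
We do not claim that it is optimal for $I=\{1,\dots,d\}$.

\begin{Example}
Let $d=1$, $\beta=0$ and $\nu(dz)=\1_{(0,1]}(z)z^{-1-\alpha}dz$ with $\alpha\in(0,1)$.
Take the branching mechanism $R(-p)=p^\gamma$, $p\ge0$, with $\gamma\in(1,2]$. Then (A) holds with $I=\emptyset$ and $\alpha_1=\alpha$.
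If $\alpha>\gamma-1$, then (c) holds with $\gamma_1$ slightly larger than $\gamma$, so $X(t)$ has a density on all of $\R_+$.
This is the threshold that appears in \cite[Section 2.1]{FJ20}. On the other hand,
\[
 -\psi(s,-p)\le\ell(s):=((\gamma-1)s)^{-1/(\gamma-1)},\qquad -F(-p)\le Cp^\alpha .
\]
If $\alpha<\gamma-1$, then letting $p\to\infty$ in \eqref{AFFINE} gives
\[
 P_t(x,\{0\})\ge\exp\Big(-x\ell(t)-C\int_0^t\ell(s)^\alpha ds\Big)>0 .
\]
\end{Example}

\end{document}
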